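\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{OQ}{Open Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\sH}{\mathcal H}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{Infinite Stability of the Disordered Bilayer XY Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yuan and Crawford predicted that two XY layers joined by couplings of random sign order below a temperature which stays positive as the disorder strength $h$ tends to infinity. They proved this for an approximate Hamiltonian in dimensions $d\ge3$. We prove it for the bilayer model itself, for every law of the couplings without an atom at zero, and show that it happens \emph{if and only if} both signs percolate. This includes true long-range order in two dimensions on a non-planar lattice, which was open even for the approximate Hamiltonian. When one sign fails to percolate, we show that, apart from countably many densities, the transition temperature is of order $h^{-k}$ for an integer $k$ determined by percolation. A step in the proof is that an arbitrarily weak easy-axis anisotropy orders the two-dimensional XY model throughout its BKT phase.
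\end{abstract}

\section{Introduction}
\subsection{The XY Model}
Throughout, $G$ is either the nearest-neighbor lattice $\Z^d$, $d\ge2$, or the non-planar graph $\tilde\Z^2$, in which $x,y\in\Z^2$ are adjacent when $\|x-y\|_\infty=1$. Its degree is denoted by $\Delta$, and $\Lambda_L=\{-L,\dots,L\}^d$. On a finite set $\Lambda$ the XY Hamiltonian is
\[
\sH^{\rm XY}_\Lambda(\theta)=-\sum_{e\subseteq\Lambda}\cos\nabla_e\theta,\qquad \nabla_{xy}\theta=\theta_x-\theta_y .
\]
For $d\ge3$ and large inverse temperature $\beta=1/T$ this model has long-range order (LRO) \cite{FSS}. For $d=2$ all its Gibbs states are rotation invariant, by the Mermin--Wagner theorem \cite{Pfister}. There is instead a Berezinskii--Kosterlitz--Thouless (BKT) transition: correlations on $\Z^2$ decay exponentially for $\beta<\beta_{\rm BKT}$ and are bounded below by a power of the distance for $\beta\ge\beta_{\rm BKT}$ \cite{FS,vEL}.

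\subsection{Quenched Disorder}
An isotropic random field prevents magnetization in low dimensions \cite{AW}. A random field along a single axis can create order \cite{Crawford}, but only while it is weak. Yuan and Crawford \cite{YC1,YC} proposed a model in which order created by disorder should survive at any disorder strength.

Let $(g_x)_{x\in\Z^d}$ be i.i.d.\ real random variables with $\P[g_x=0]=0$, and put
\[
p=\P[g_x>0],\qquad q=\min(p,1-p).
\]
We call a site positive or negative according to the sign of $g_x$. Each site carries two angles $\theta_x^\pm$, with difference $\phi_x=\theta^+_x-\theta^-_x$. For $h>0$ the bilayer Hamiltonian is
\begin{equation}\label{eq:H}
\sH_\Lambda=\sH^{\rm XY}_\Lambda(\theta^+)+\sH^{\rm XY}_\Lambda(\theta^-)-\sum_{x\in\Lambda}h_x\cos\phi_x,\qquad h_x=hg_x .
\end{equation}
The case studied in \cite{YC} is $g_x=\pm1$. Let $\av{\cdot}_\Lambda$ be the Gibbs state at fixed disorder. Breaking of the symmetry $\phi\mapsto-\phi$ is measured by
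\[
M(\beta,h)=\liminf_{\|x-y\|\to\infty}\ \liminf_{\Lambda\nearrow\Z^d}\ \E\av{\sin\phi_x\sin\phi_y}_\Lambda .
\]
Let $T_c(h)$ be the supremum of those $T$ for which $M(\beta,h)>0$ at all $\beta\ge1/T$, with $\sup\varnothing=0$. The model is \emph{infinitely stable} if $\liminf_{h\to\infty}T_c(h)>0$. We say that it has \emph{exponential decay} if $\E|\av{\sin\phi_x\sin\phi_y}_\Lambda|\le Ce^{-c\|x-y\|}$ uniformly in $\Lambda$ and $x,y\in\Lambda$.

The Hamiltonian \eqref{eq:H} is frustrated. For $g_x=\pm1$, Yuan and Crawford expand it formally in $1/h$ and obtain the ferromagnetic effective Hamiltonian
\begin{equation}\label{eq:Hs}
\sH^{\rm s}=-2\sum_{xy:\,g_x=g_y}\cos\nabla_{xy}\theta-\frac h2\sum_x\tau_x^2,\qquad
\tau_x=\frac1h\sum_{y\sim x:\,g_y\ne g_x}\cos\nabla_{xy}\theta ,
\end{equation}
in which $\tau_x$ stands for $\sin\phi_x$. Their main theorem is that $\sH^{\rm s}$ is infinitely stable if $d\ge3$ and $q>p_c^{\rm site}(\Z^d)$. On $\tilde\Z^2$ they prove a power-law lower bound and ask whether LRO holds \cite[Open Question 1]{YC}. For \eqref{eq:H} itself their evidence is heuristic and numerical.

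\subsection{Main Results}
Our first theorem characterizes infinite stability for the original model. Recall that $p_c^{\rm site}(G)<1/2$ for all our graphs except $\Z^2$. Constants may depend on $G$ and on the law of $g$.

\begin{theorem}[Infinite Stability]\label{thm:main}
The bilayer model \eqref{eq:H} is infinitely stable if and only if $q>p_c^{\rm site}(G)$. More precisely:
\begin{enumerate}[(a)]
\item If $q>p_c^{\rm site}(G)$, then for every $h_0>0$ there are $\beta_0,c>0$ such that, for all $h\ge h_0$ and $\beta\ge\beta_0$,
\begin{equation}\label{eq:main}
M(\beta,h)\ge
\begin{cases} c\,h^{-2},& d\ge3,\\ c\,h^{-2}\min(1,\beta/h)^2,& d=2.\end{cases}
\end{equation}
\item If $q\le p_c^{\rm site}(G)$, then for every $\beta_1$ there is $h_1$ such that the model has exponential decay for all $h\ge h_1$ and $\beta\le\beta_1$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $g_x=\pm1$ and $d\ge3$ the bound \eqref{eq:main} is sharp up to the constant. Indeed, $\partial\sH/\partial\theta_x^+$ has mean zero given all angles other than $\theta^+_x$, so the conditional mean of $\sin\phi_x$ is at most $\Delta/h$ in absolute value. For non-adjacent $x,y$ the angles $\theta_x^+,\theta_y^+$ are independent given the others. Hence $M\le\Delta^2h^{-2}$.
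\end{remark}

The second theorem gives the rate at which $T_c(h)$ vanishes when stability fails. Let $G^{k+1}$ be the graph joining sites at $G$-distance at most $k+1$, and let $p_k=p_c^{\rm site}(G^{k+1})$. Then $p_0=p_c^{\rm site}(G)$ and $p_k\searrow0$.

\begin{theorem}[Order of the Transition Temperature]\label{thm:rate}
Let $k\ge0$ be an integer.
\begin{enumerate}[(a)]
\item If $q>p_k$, then for every $h_0>0$ there are $\beta_0,c>0$ such that \eqref{eq:main} holds for all $h\ge h_0$ and $\beta\ge\beta_0h^k$.
\item If $q<p_k$, there is $c>0$ such that the model has exponential decay for all $h\ge1/c$ and $\beta\le ch^{k+1}$.
\end{enumerate}
In particular, if $k\ge1$ and $p_k<q<p_{k-1}$, then $T_c(h)\asymp h^{-k}$ as $h\to\infty$.
\end{theorem}

Thus $T_c(h)>0$ for every $d\ge2$, every $p\in(0,1)$ and every $h>0$. On the square lattice with $p=1/2$ we have $p_1\le p_c^{\rm site}(\tilde\Z^2)<q<p_0$, so $T_c(h)\asymp1/h$.

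The case $d=2$ rests on a statement about a model without disorder. It also settles the two-dimensional question for $\sH^{\rm s}$.

\begin{theorem}[Ordering in Two Dimensions]\label{thm:2d}
Take free boundary conditions and the infinite-volume limit.
\begin{enumerate}[(a)]
\item Let $\beta\ge\beta_{\rm BKT}$ and $0<\lambda\le1$. The model on $\Z^2$ with weight $\exp(\beta\sum_e\cos\nabla_e\varphi+\lambda\sum_x\cos^2\varphi_x)$ satisfies $\av{\cos\varphi_x\cos\varphi_y}\ge c(\beta)\lambda^2>0$ for all $x,y$.
\item Let $G=\tilde\Z^2$ and $q>p_c^{\rm site}(G)$. There are $\beta_0,c>0$ such that the model \eqref{eq:Hs} satisfies $\E\av{\tau_x\tau_y}^{\rm s}\ge ch^{-2}\min(1,\beta/h)^2$ for all $h>0$, $\beta\ge\beta_0$ and sufficiently distant $x,y$.
\end{enumerate}
\end{theorem}

It was suggested in \cite{YC} that an anisotropy of size $1/h$ might produce LRO only at temperatures $T\lesssim1/\log h$, leaving an intermediate massless phase. Part (a) rules this out.

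\subsection{Background}
The model \eqref{eq:H} describes two superconducting layers with a random Josephson coupling, and $M>0$ corresponds to broken time-reversal symmetry; see \cite{YC} for the physics.

Several earlier ideas enter the proofs. Dario and Garban \cite{DG} treated the XY model on a supercritical percolation cluster by embedding a subdivided lattice and applying Wells' inequality. Yuan and Crawford \cite{YC} ran this construction on two interlaced clusters, with one interface edge in each box, and we use the same geometry. Conditioning on some coordinates of the spins in order to obtain an XY ferromagnet in a random environment is a known device. The closest use of it is by Garban and de Montgolfier \cite{GdM}, who combine it with \cite{DG} to prove a BKT phase for easy-plane Heisenberg models. Here the environment degenerates as $h\to\infty$, and we control it by a Harnack-type estimate which is uniform in $h$ and $\beta$.

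For two-dimensional models with an easy axis, LRO at a temperature depending on the anisotropy is classical \cite{Malyshev,FL}. The conclusion of Theorem \ref{thm:2d}(a) is predicted by the renormalization group \cite{JKKN}. We prove it using Chayes' random-cluster representation of the XY model \cite{Chayes} and the decision-tree method of Duminil-Copin, Raoufi and Tassion \cite{DRT,OSSS}. Panagiotis and Veitch \cite{PV} have adapted that method to prove sharpness for one-component real-valued spins; see also \cite{vEHL}. In our setting the spins have two competing components, and the parameter which varies is an on-site anisotropy on a sublattice.

\section{Heuristics for strong disorder}
\subsection{An exact change of variables}
As in \cite{YC}, we pass to the mean phase and the phase difference. We then separate the sign of the difference from its modulus. Take $\phi_x\in(-\pi,\pi]$ and define
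\[
\theta_x=\theta_x^-+\frac{\phi_x}2,\qquad s_x=\operatorname{sign}\phi_x,\qquad \psi_x=\frac{|\phi_x|}2,\qquad a_x=\cos\psi_x,\qquad b_x=\sin\psi_x .
\]
We call $\psi$ (or $a,b$) the \emph{amplitudes}. Define a second angle by $e^{i\theta'_x}=s_xe^{i\theta_x}$.

\begin{prop}\label{prop:cov}
Given $\psi$, the pair $(\theta,s)$ has weight
\begin{equation}\label{eq:ferro}
\exp\sum_{e\subseteq\Lambda}\big(A_e\cos\nabla_e\theta+B_e\cos\nabla_e\theta'\big),\qquad A_{xy}=2\beta a_xa_y,\quad B_{xy}=2\beta b_xb_y ,
\end{equation}
with respect to the uniform measure. If $Z(A,B)$ and $\av\cdot_\psi$ denote its partition function and expectation, then $\psi\in[0,\pi/2]^\Lambda$ has density proportional to $Z(A,B)\exp(\beta\sum_xh_x\cos2\psi_x)$, and
\begin{equation}\label{eq:sinsin}
\av{\sin\phi_x\sin\phi_y}_\Lambda=4\big\langle a_xb_xa_yb_y\av{s_xs_y}_\psi\big\rangle_\Lambda .
\end{equation}
\end{prop}
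\begin{proof}
If $\theta_x^\pm$ are independent and uniform, so are $\theta_x,s_x,\psi_x$. Since $\theta^\pm=\theta\pm s\psi$,
\[
\cos\nabla_{xy}\theta^++\cos\nabla_{xy}\theta^-=2(a_xa_y+s_xs_yb_xb_y)\cos\nabla_{xy}\theta .
\]
Finally, $\cos\phi_x=\cos2\psi_x$ and $\sin\phi_x=2a_xb_xs_x$.
\end{proof}

The disorder acts only on the amplitudes, and \eqref{eq:ferro} is a ferromagnet. Also $Z(A,B)=Z(B,A)$, so replacing $g$ by $-g$ exchanges $a$ and $b$ and leaves \eqref{eq:sinsin} unchanged.

\subsection{Finite temperature}
The following picture guides the proofs. For large $h$ one has $a\approx1$ at positive sites and $b\approx1$ at negative sites. So $\theta$ is stiff on positive clusters and $\theta'$ is stiff on negative clusters. If both order, then so does $s=e^{i(\theta-\theta')}$.

Each step away from the negative sites reduces $b$ by a factor of order $h$. Across a gap of $k$ positive sites, $\theta'$ therefore has coupling of order $\beta h^{-k}$. This explains the exponent in Theorem \ref{thm:rate}.

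In two dimensions neither angle can order. However, the difference between $\theta$ on the positive cluster and $\theta'$ on the negative cluster behaves like a single XY field, which the interface edges pull weakly towards $0$ and $\pi$. This is the situation of Theorem \ref{thm:2d}(a).

\begin{remark}
The effective model misses the cases $k\ge2$. Adding $\pi$ to $\theta$ on one $G^2$-cluster of the minority sign preserves $\sH^{\rm s}$ and reverses $\tau$ on and next to that cluster. So for $q<p_1$ the model $\sH^{\rm s}$ has no LRO at any temperature, whereas $\sH$ does.
\end{remark}

\subsection{Open Questions}
Our constant $\beta_0$ depends on $h_0$. We therefore do not prove the weak-disorder part of the phase diagram proposed in \cite{YC}.
\begin{OQ}
For symmetric $g$, is $\liminf_{h\to0}T_c(h)>0$?
\end{OQ}
\begin{OQ}
What is the order of $T_c(h)$ as $h\to\infty$ at the exceptional densities $q=p_k$?
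\end{OQ}

\section{Definitions and Preliminaries}
\subsection{The Ginibre inequality}
A function of finitely many angles $\theta$ and Ising spins $s$ is \textbf{ferromagnetic} if it is a combination, with nonnegative summable coefficients, of functions $\cos(m\cdot\theta)\prod_{x\in S}s_x$ with $m$ an integer vector. This class is closed under products.

\begin{theorem}[\cite{Ginibre}]\label{thm:ginibre}
If $W,F,F'$ are ferromagnetic, then under the weight $e^W$ one has $\av F\ge0$ and $\av{FF'}\ge\av F\av{F'}$. In particular, lowering coefficients of $W$ cannot increase $\av F$.
\end{theorem}

Let $u(t)=I_1(t)/I_0(t)$ be the mean of $\cos\vartheta$ under the weight $e^{t\cos\vartheta}$. It satisfies $u(t)\ge c\min(t,1)$, and $u(t)\to1$ as $t\to\infty$. Dropping all terms but one from \eqref{eq:ferro} gives, for arbitrary $A,B\ge0$,
\begin{equation}\label{eq:edge}
u(A_e)\le\frac{\partial\log Z}{\partial A_e}\le1,\qquad u(B_e)\le\frac{\partial\log Z}{\partial B_e}\le1 .
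\end{equation}

\subsection{Clean Models}
\begin{definition}
The \textbf{extended graph} $\Z^d|_n$ is obtained by replacing each edge of $\Z^d$ with a chain of $n$ edges. For a box $Q\subseteq\Z^d$, define $Q|_n$ in the same way. We write $X_z=\cos\varphi_z$.
\end{definition}

\begin{theorem}[{\cite[Proposition 2.17 and Appendix A]{DG}}]\label{thm:DG}
There is $J=J(d)$, and for each $n\ge3$ there is $J'=J'(d,n)$, with the following property. Consider the free infinite-volume XY model on $\Z^d|_n$ with coupling $J$ on the edges meeting $\Z^d$ and $J'$ on the others. For distinct $z,z'\in\Z^d$, the correlation $\av{\cos(\varphi_z-\varphi_{z'})}$ is at least a constant $c>0$ if $d\ge3$, and at least $c\|z-z'\|^{-C}$ if $d=2$.
\end{theorem}

It is essential that $J$ does not depend on $n$. We fix these couplings.

\begin{definition}[Clean model]
Put an angle $\varphi_v$ on each vertex of $Q|_n$ and an Ising spin $s_z$ on each $z\in Q$. For $\kappa\in(0,1]$ let
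\begin{equation}\label{eq:W}
W=J'\sum_{e\cap Q=\varnothing}\cos\nabla_e\varphi,\qquad W_z=J\sum_{e\ni z}\cos\nabla_e\varphi+\kappa s_zX_z .
\end{equation}
The \textbf{clean model} $\av\cdot^{\rm c}_Q$ has weight $\exp(W+\sum_zW_z)$. The \textbf{model in the environment} $\eta\in\{0,1\}^Q$, written $\av\cdot^\eta_Q$, has weight $\exp(W+2\sum_z\eta_zW_z)$.
\end{definition}

The next lemma is the form of Wells' inequality that we need; compare \cite{DG,YC}.

\begin{lemma}\label{lem:wells}
Let $p_*=(1+e^{-4dJ-2})^{-1}$. If $\eta$ stochastically dominates an i.i.d.\ Bernoulli$(p_*)$ field, then $\E\av F^\eta_Q\ge\av F^{\rm c}_Q$ for every ferromagnetic $F$.
\end{lemma}
\begin{proof}
Give $\eta$ the law $\nu(\eta)$ proportional to the partition function of $\av\cdot_Q^\eta$. Since $|W_z|\le2dJ+1$, the conditional $\nu$-probability of $\eta_z=1$ given the other coordinates is at most $p_*$. So $\nu$ is dominated by Bernoulli$(p_*)$. The map $\eta\mapsto\av F_Q^\eta$ is increasing and $1+e^{2W_z}=2e^{W_z}\cosh W_z$. Hence, by Theorem \ref{thm:ginibre},
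\[
\E\av F_Q^\eta\ge\sum_\eta\nu(\eta)\av F_Q^\eta=\frac{\av{F\prod_z\cosh W_z}^{\rm c}_Q}{\av{\prod_z\cosh W_z}^{\rm c}_Q}\ge\av F_Q^{\rm c}.\qedhere
\]
\end{proof}

\subsection{Site Percolation}
Fix $k\ge0$. In site percolation on $G^{k+1}$, call an open site $x$ \textbf{$L$-long} if some open path starting at $x$ leaves $x+\Lambda_L$. We use two classical facts.

\begin{theorem}\label{thm:perc}
Consider Bernoulli site percolation on $G^{k+1}$.
\begin{enumerate}[(a)]
\item At densities below $p_k$, the probability that $0$ is $L$-long decays exponentially in $L$.
\item At densities above $p_k$, with probability tending to $1$ as $L\to\infty$, any two $L$-long sites of $\Lambda_{3L}$ are joined by an open path in $\Lambda_{5L}$.
\end{enumerate}
\end{theorem}

Part (a) is subcritical sharpness \cite{Menshikov,AB}. For $k=0$, part (b) is the good-box estimate \cite{Pisztora,PP} which is also used in \cite{YC}. Its version for $k\ge1$ enters only Theorem \ref{thm:rate}(a) with $k\ge1$. For $d\ge3$ it is the usual consequence \cite[Section 7.4]{Grimmett} of the Grimmett--Marstrand theorem \cite{GM}. These sources write out the nearest-neighbor case, and the proof covers finite-range graphs with the symmetries of $\Z^d$; see \cite[Section 1.2]{MT}. For $d=2$, clusters of $G^{k+1}$ correspond to components of a union of closed $\ell^1$ or $\ell^\infty$ balls of radius $(k+1)/2$, so the usual planar argument by rectangle crossings \cite{KST} applies.

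The following is a variant of the interface lemma of \cite{YC}. Let $C^\pm$ be the union of the infinite $G^{k+1}$-clusters of positive, respectively negative, sites.

\begin{lemma}\label{lem:adjacent}
If $q>p_k$, then $0$ has a $G$-neighbor $w$ with $\pi_0:=\P[0\in C^+,\,w\in C^-]>0$.
\end{lemma}
\begin{proof}
Both sets are a.s.\ nonempty, so the probability is positive for some $w$. Take such a $w$ closest to $0$. Suppose that it is not a neighbor, and let $x$ be the neighbor of $0$ on a geodesic to $w$. By minimality, a.s.\ $x\notin C^-$ whenever $0\in C^+$. Making $x$ positive then leaves $C^-$ unchanged and puts $x$ in $C^+$. Thus $\P[x\in C^+,\,w\in C^-]>0$, which contradicts minimality.
\end{proof}

\begin{lemma}[{\cite[Theorem 1.3]{LSS}}]\label{lem:LSS}
For each $\bar p<1$ there is $\delta=\delta(d,\bar p)>0$ such that every $\{0,1\}$-valued field $Y$ on a subset of $\Z^d$ with
\[
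\P\big[Y_z=0\ \big|\ Y_{z'},\ \|z'-z\|_\infty>16\big]\le\delta\qquad\text{for all }z
\]
dominates an i.i.d.\ Bernoulli$(\sqrt{\bar p})$ field.
\end{lemma}

We apply this in two stages. If $Y$ is a function of the disorder satisfying the hypothesis, and $Y'$ satisfies it conditionally on the disorder, then $(Y_zY'_z)$ dominates Bernoulli$(\bar p)$.

\section{Estimates on the amplitudes}
In this section the disorder is fixed and $\mathbf P$ denotes the Gibbs measure in $\Lambda$. Each statement has a mirror image, obtained by exchanging $a$ with $b$ and $h_x$ with $-h_x$.

\begin{lemma}\label{lem:amp}
There is $C=C(\Delta)$ such that the following hold conditionally on all amplitudes other than $\psi_x$.
\begin{enumerate}[(a)]
\item Let $\beta\ge1$, $\bar h\ge\max(1,|h_x|)$, $y\sim x$ and $\ell=\max\big(b_y/\bar h,(\beta\bar h)^{-1/2}\big)$. Then $\mathbf P[b_x\le t\ell]\le Ct$ for $t>0$.
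\item If $h_x\le-\Delta$, then $\mathbf P[b_x\le t]\le Ct$ for $t>0$.
\item Let $h_x>0$ and $\ell=\Delta h_x^{-1}\max_{y\sim x}b_y+(\beta h_x)^{-1/2}$. Then $\mathbf P[b_x\ge t\ell]\le Ce^{-t}$ for $t\ge2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Proposition \ref{prop:cov}, the conditional density $\rho$ of $\psi_x$ satisfies
\begin{equation}\label{eq:drift}
(\log\rho)'=2\beta\sum_{y\sim x}\Big(a_xb_y\frac{\partial\log Z}{\partial B_{xy}}-b_xa_y\frac{\partial\log Z}{\partial A_{xy}}\Big)-4\beta h_xa_xb_x .
\end{equation}

(a) By \eqref{eq:edge}, there are $C_0\ge c_0>0$ such that, for $\psi_x\le1$,
\[
(\log\rho)'\ge c_0\min(\beta^2b_y^2\psi_x,\ \beta b_y)-C_0\beta\bar h\psi_x .
\]
Put $K=C_0/c_0$, and restrict to $\psi_x\le\ell/K\le1$. If $\beta\bar h\ell^2>K$, then $b_y=\bar h\ell$. Both entries of the minimum are then at least $K\beta\bar h\psi_x$, so $\rho$ is nondecreasing. If $\beta\bar h\ell^2\le K$, the integral of $C_0\beta\bar h\psi_x$ over $[0,\ell/K]$ is at most $C_0$. In either case $\rho(v)\le e^{C_0}\rho(v')$ for $v\le v'\le\ell/K$. Averaging over $v'\in[\ell/2K,\ell/K]$ gives $\rho\le C/\ell$ on $[0,\ell/2K]$, which proves (a).

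(b) Here $(\log\rho)'\ge2\beta\Delta b_x(2a_x-1)$, so $\rho$ is nondecreasing on $[0,\pi/3]$.

(c) We may assume $t\ell\le1$. Dividing \eqref{eq:drift} by $a_x$ gives, for $b_x\ge\ell$,
\[
\frac{d\log\rho}{db_x}\le2\beta\Delta\max_{y\sim x}b_y-4\beta h_xb_x\le-2\beta h_x\ell\le-\frac2\ell .
\]
Let $\rho_*$ be the value of $\rho$ where $b_x=2\ell$. Then $\rho\ge\rho_*$ on $\{\ell\le b_x\le2\ell\}$, an interval of $\psi_x$ of length at least $\ell$. So $\rho_*\ell\le1$. On $\{b_x\ge t\ell\}$ we have $\rho\le\rho_*e^{4-t}e^{-b_x/\ell}$. Since $\int_0^{\pi/2}e^{-\sin v/\ell}dv\le\pi\ell/2$, the claim follows.
\end{proof}

Part (a) passes a lower bound from one site to the next, and (b) provides the initial bound when $h$ is large. For moderate $h$ we use a large cube of one sign instead.

\begin{lemma}\label{lem:seed}
Let $\varepsilon>0$, and let $D\subseteq\Lambda$ have at most $\varepsilon|D|/4$ boundary edges. If $h_x\le-\varepsilon$ on $D$, then, conditionally on the amplitudes outside $D$,
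\[
\mathbf P\big[b_x\le\tfrac12\text{ for all }x\in D\big]\le e^{-|D|(\beta\varepsilon/2-2\Delta R(\beta))},\qquad R(\beta):=\int_0^{2\beta}(1-u(t))\,dt=o(\beta).
\]
\end{lemma}
\begin{proof}
Apply the map $\psi_x\mapsto\pi/2-\psi_x$, $x\in D$, which preserves Lebesgue measure. The quantity $A_e+B_e=2\beta\cos\nabla_e\psi$ is unchanged inside $D$ and changes by at most $2\beta$ on each boundary edge. At most $2\Delta|D|$ couplings are affected. By \eqref{eq:edge}, changing one of them changes $\log Z-\sum_e(A_e+B_e)$ by at most $R(\beta)$. On the event in question $\cos2\psi_x\ge1/2$ on $D$, so $\beta\sum_xh_x\cos2\psi_x$ increases by at least $\beta\varepsilon|D|$. The map therefore multiplies the density by at least $e^{|D|(\beta\varepsilon/2-2\Delta R(\beta))}$.
\end{proof}

\section{$\sH$ is bounded below by the clean model}\label{sec:lower}
Fix $k\ge0$ with $q>p_k$, and fix $h_0>0$. No constant in this section depends on $h\ge h_0$ or on $\beta$. Take $w,\pi_0$ from Lemma \ref{lem:adjacent} and $\delta=\delta(d,p_*)$ from Lemma \ref{lem:LSS}.

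\subsection{Good and optimal boxes}
For $L>10(k+1)$ and $z\in\Z^d$, write
\[
T_z=Lz+\{0,\dots,L-1\}^d,\qquad [z]_r=Lz+\Lambda_r .
\]
Call $x$ an \textbf{anchor} if $x$ is $L$-long for the positive sites and $x+w$ is $L$-long for the negative sites. This event has probability at least $\pi_0$ and depends only on the disorder in $x+\Lambda_{2L}$.

Choose $\gamma_0>0$ with $\P[g_x\ge\gamma_0]>0$ and $\P[g_x\le-\gamma_0]>0$. Choose a cube $D$ with at most $h_0\gamma_0|D|/4$ boundary edges.

\begin{definition}
A site $z\in\Z^d$ is \textbf{good} if
\begin{enumerate}[(G1)]
\item $T_z$ contains an anchor;
\item any two $L$-long sites of the same sign in $[z]_{3L}$ are joined by a $G^{k+1}$-path of that sign in $[z]_{5L}$;
\item $[z]_{6L}$ contains a translate of $D$ on which $g\ge\gamma_0$ and one on which $g\le-\gamma_0$;
\item $\gamma\le|g_x|\le1/\gamma$ on $[z]_{6L}$.
\end{enumerate}
\end{definition}

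By ergodicity, Lemma \ref{lem:adjacent} and Theorem \ref{thm:perc}(b), the probability of (G1)--(G3) tends to $1$ as $L\to\infty$. We fix $L$, and then $\gamma>0$, so that $\P[z\text{ is not good}]\le\delta\pi_0^2$.

\begin{definition}
A good site $z$ is \textbf{optimal} if, for all adjacent $x,y\in[z]_{6L}$,
\begin{enumerate}[(O1)]
\item $a_x\ge c_1a_y/h$ and $b_x\ge c_1\max\big(b_y/h,(\beta h)^{-1/2}\big)$;
\item $a_x\ge c_1$ if $x$ is positive, and $b_x\ge c_1$ if $x$ is negative.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:optimal}
There are $c_1\in(0,1)$ and $\beta_*\ge1$ with the following property. If $h\ge h_0$, $\beta\ge\beta_*$, $z$ is good and $[z]_{6L}\subseteq\Lambda$, then $z$ is optimal with probability at least $1-\delta$, conditionally on the disorder and on the amplitudes outside $[z]_{6L}$.
\end{lemma}
\begin{proof}
Use Lemma \ref{lem:amp}(a) and its mirror image with $\bar h=h\max(1/\gamma,1/h_0)$. By a union bound, (O1) holds with probability at least $1-\delta/2$ if $c_1$ is small. If $h\ge\Delta/\gamma$, Lemma \ref{lem:amp}(b) gives (O2) in the same way.

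Now let $h_0\le h\le\Delta/\gamma$. By (G3) and Lemma \ref{lem:seed}, if $\beta_*$ is large then with probability at least $1-\delta/2$ the box contains a site with $a\ge1/2$ and a site with $b\ge1/2$. Iterating (O1) from these two sites bounds $a$ and $b$ below by a constant on the whole box, since $h\le\Delta/\gamma$. Decreasing $c_1$ gives (O2).
\end{proof}

\subsection{Reduction to one layer}
Put $n=2(k+1)|\Lambda_{5L}|$. Let $Q$ be a box and suppose that $[z]_{6L}\subseteq\Lambda$ for all $z\in Q$. Choose any anchor $x_z$ in each tile $T_z$ which contains one, and let $\eta_z=\mathbf 1\{z\text{ is optimal}\}$.

\begin{prop}\label{prop:compare}
There are $\beta_0$ and $c_2\in(0,1]$ such that, for $h\ge h_0$, $\beta\ge\beta_0h^k$ and $\kappa=c_2\min(1,\sqrt{\beta/h})$,
\[
\av{s_{x_z}s_{x_{z'}}}_\psi\ge\av{s_zs_{z'}}_Q^\eta\qquad\text{for all optimal }z,z'\in Q .
\]
\end{prop}
\begin{proof}
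For optimal $z$ put $\varphi_z=\theta_{x_z}-\theta'_{x_z+w}$ and $s_z=s_{x_z}$. The sites $x_z$ are distinct and positive, while the sites $x_z+w$ are negative. Hence the $\varphi_z$ and $s_z$ are independent and uniform under the a priori measure.

The edge $e=\{x_z,x_z+w\}$ contributes the term $B_e\cos\nabla_e\theta'=B_es_z\cos\varphi_z$ to \eqref{eq:ferro}. By (O1) and (O2), $B_e\ge2c_1^2\sqrt{\beta/h}$. Taking $c_2=c_1^2/2$ gives $B_e\ge4\kappa$.

Let $f=zz'$ be a nearest-neighbor edge of $Q$ with optimal endpoints. By (G2), $x_z+w$ is joined to $x_{z'}+w$ by a simple negative $G^{k+1}$-path in $[z]_{5L}$. Replace each of its steps by a $G$-geodesic $y_0,\dots,y_m$, where $m\le k+1$. Applying (O1) and (O2) from both ends gives
\[
B_{y_iy_{i+1}}\ge2\beta\cdot c_1(c_1/h)^i\cdot c_1(c_1/h)^{m-i-1}\ge c\beta h^{-k}.
\]
Likewise, $x_z$ is joined to $x_{z'}$ by a walk in $G$ along which $A_e\ge c\beta h^{-k}$. The two walks lie in $[z]_{6L}$ and have at most $n$ steps in total. We can therefore write
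\[
\varphi_{z'}-\varphi_z=\sum_{j=1}^n\ell_{f,j},
\]
where each $\ell_{f,j}$ is $\pm\nabla_e\theta$ for a step of the positive walk, $\pm\nabla_e\theta'$ for a step of the negative walk, or $0$.

Let $K_1=K_n=2J$, and $K_j=J'$ otherwise. Each edge of $G$ occurs a bounded number of times among all the $\ell_{f,j}$. So for large $\beta_0$, half of each coupling in \eqref{eq:ferro} suffices to supply all the terms $K_j\cos\ell_{f,j}$ which use it. By Theorem \ref{thm:ginibre}, correlations of the $s_z$ do not increase when \eqref{eq:ferro} is replaced by
\begin{equation}\label{eq:reduced}
\exp\Big(\sum_{f,j}K_j\cos\ell_{f,j}+2\kappa\sum_{z\text{ optimal}}s_z\cos\varphi_z\Big).
\end{equation}

We now merge the two walks into one chain by means of an auxiliary gauge field. Introduce angles $\alpha_{f,j}$ for $0<j<n$, set $\alpha_{f,0}=\alpha_{f,n}=0$, and consider the ferromagnetic weight
\[
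\exp\Big(\sum_{f,j}K_j\cos(\ell_{f,j}+\alpha_{f,j}-\alpha_{f,j-1})+2\kappa\sum_{z\text{ optimal}}s_z\cos\varphi_z+t\sum_{f,j}\cos\alpha_{f,j}\Big).
\]
As $t\to\infty$ we recover \eqref{eq:reduced}. By Theorem \ref{thm:ginibre}, setting $t=0$ gives a lower bound. The angles
\[
\varphi_{f,j}=\varphi_z+\ell_{f,1}+\dots+\ell_{f,j}+\alpha_{f,j},\qquad0<j<n,
\]
are a priori independent, uniform, and independent of $(\theta,s)$. With $\varphi_{f,0}=\varphi_z$ and $\varphi_{f,n}=\varphi_{z'}$, the first sum becomes $\sum_{f,j}K_j\cos(\varphi_{f,j}-\varphi_{f,j-1})$. At $t=0$ we thus have the model $\av\cdot_Q^\eta$ without the chains that have a non-optimal endpoint. In $\av\cdot_Q^\eta$ each such chain has a free end, so it integrates to a constant.
\end{proof}

We can now prove the lower bounds. For $d=2$ we use Lemma \ref{lem:mono} and Theorem \ref{thm:clean}, whose proofs are independent of this section.

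\begin{proof}[Proof of Theorems \ref{thm:main}(a) and \ref{thm:rate}(a)]
The first is the case $k=0$ of the second. Increase $\beta_0$ so that $\beta_0h_0^k\ge\beta_*$. Let $x\in T_z$ and $y\in T_{z'}$ with $\|x-y\|_\infty>4L$ and $z,z'\in Q$. Let $\mathcal E$ be the event that $x$ and $y$ are anchors, so that $\P[\mathcal E]\ge\pi_0^2$. On $\mathcal E$ choose $x_z=x$ and $x_{z'}=y$.

Under $\P[\,\cdot\mid\mathcal E]$, the disorder in $x+\Lambda_{2L}$, the disorder in $y+\Lambda_{2L}$ and the remaining $g_v$ are mutually independent. So the field of good sites has dependence range at most $16$, and each site fails to be good with probability at most $\delta$. By Lemma \ref{lem:optimal} and the two-stage use of Lemma \ref{lem:LSS}, with $Y'_z=\mathbf 1\{z\text{ is optimal or not good}\}$, the field $\eta$ dominates Bernoulli$(p_*)$.

Put $m=\max(h^{-1},(\beta h)^{-1/2})$, so that $m\kappa=c_2/h$. If $z,z'$ are optimal, then $a_xb_x\ge cm$ and $a_yb_y\ge cm$. Otherwise $\av{s_zs_{z'}}^\eta_Q=0$. Since always $\av{s_xs_y}_\psi\ge0$, Eq.~\eqref{eq:sinsin}, Proposition \ref{prop:compare} and Lemma \ref{lem:wells} give
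\[
\E\av{\sin\phi_x\sin\phi_y}_\Lambda\ge cm^2\av{s_zs_{z'}}^{\rm c}_Q .
\]
Summing over the Ising spins in the clean model leaves an XY model with the extra weight $\prod_v\cosh\kappa X_v$, $v\in Q$. Given $(|X_v|)$, the signs of the $X_v$ form an Ising ferromagnet. Since $\tanh\kappa r\ge r\tanh\kappa$ on $[0,1]$,
\[
\av{s_zs_{z'}}_Q^{\rm c}=\av{\tanh(\kappa X_z)\tanh(\kappa X_{z'})}_Q^{\rm c}\ge\tanh^2\!\kappa\ \av{X_zX_{z'}}_Q^{\rm c}.
\]
Therefore, for every box $Q\ni z,z'$,
\[
\liminf_{\Lambda\nearrow\Z^d}\E\av{\sin\phi_x\sin\phi_y}_\Lambda\ge ch^{-2}\av{X_zX_{z'}}_Q^{\rm c}.
\]

If $d\ge3$, lower $\kappa$ to $0$, let $Q\nearrow\Z^d$ and apply Theorem \ref{thm:DG}.

If $d=2$, put $\lambda=\frac12\kappa\tanh\kappa\ge c\min(1,\beta/h)$. The function $\log\cosh\kappa r-\lambda r^2$ is nondecreasing on $[0,1]$. By Lemma \ref{lem:mono}(a) and \eqref{eq:ES}, replacing $\cosh\kappa X_v$ by $e^{\lambda X_v^2}$ does not increase $\av{X_zX_{z'}}$. Theorems \ref{thm:DG} and \ref{thm:clean} then give $\liminf_Q\av{X_zX_{z'}}_Q^{\rm c}\ge c\lambda^2$.
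\end{proof}

\section{Absence of ordering}
\begin{proof}[Proof of Theorems \ref{thm:main}(b) and \ref{thm:rate}(b)]
By symmetry we may assume that the negative sites have density $q$. Add $t\sum_x\cos\theta_x$ to the exponent in \eqref{eq:ferro} and let $t\to\infty$. This bounds $\av{s_xs_y}_\psi$ by the correlation of the Ising model with couplings $B_e$. The random-cluster representation of that model is dominated by independent percolation with parameters $1-e^{-2B_e}$ \cite{GrimmettRC}.

Attach an independent uniform variable $U_{x,e}\in[0,1]$ to each pair $x\in e$. For $e=xy$ put $U_e=\max(U_{x,e},U_{y,e})^2$, which is again uniform. Declare $e\subseteq\Lambda$ open if $U_e\le1-e^{-2B_e}$. By \eqref{eq:sinsin}, it suffices to show that, under the joint law of $(g,\psi,U)$, the probability of an open path from $x$ to $y$ decays exponentially.

For Theorem \ref{thm:rate}(b), call every negative site \emph{active}. For Theorem \ref{thm:main}(b), put $k=0$ and call a negative site $x$ active if $U_{x,e}^2\le1-e^{-4\beta_1}$ for some $e\ni x$. In both cases the active sites form a Bernoulli field of density less than $p_k$, and an inactive negative site has no open edge.

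Let $\bar p=1-3^{-d-1}$ and $\delta=\delta(d,\bar p)$. Call $z$ \emph{blocking} if
\begin{enumerate}[(i)]
\item no site of $[z]_{2L}$ is $L/2$-long for the active sites, and $|g_x|\ge\gamma$ and $U_e\ge\gamma$ throughout $[z]_{4L}$;
\item every positive $x\in[z]_{4L}\cap\Lambda$ satisfies $b_x\le C_1\big(h^{-1}\max_{y\sim x}b_y+(\beta h)^{-1/2}\big)$.
\end{enumerate}
By Theorem \ref{thm:perc}(a) we can choose an even $L>10(k+1)$, and then $\gamma$, so that (i) has probability at least $1-\delta$. By Lemma \ref{lem:amp}(c) we can choose $C_1$, independently of $h$, $\beta$ and $\Lambda$, so that on (i) the conditional probability of (ii), given $(g,U)$ and the amplitudes outside $[z]_{4L}$, is at least $1-\delta$. By Lemma \ref{lem:LSS}, with $(g,U)$ as the disorder, the blocking sites dominate Bernoulli$(\bar p)$.

Let $z$ be blocking and $h\ge1$. Write $d_x$ for the $G$-distance from $x$ to the negative sites. Iterating (ii) gives
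\[
b_x\le C\big(h^{-j}+(\beta h)^{-1/2}\big),\qquad x\in[z]_{3L}\cap\Lambda,\quad0\le j\le\min(d_x,k+1).
\]
Let $e=xy\subseteq[z]_{3L}$ satisfy $d_x+d_y\ge k+1$ and $d_x\le d_y$. As $d_y\le d_x+1$, we have $d_x\ge\lceil k/2\rceil$ and $d_y\ge\lceil(k+1)/2\rceil$, and these two integers add up to $k+1$. With $\varepsilon=\beta h^{-k-1}$ it follows that
\[
B_e\le C\big(\varepsilon+\sqrt\varepsilon+h^{-1}\big).
\]
Under the hypotheses of either theorem, with $c$ small or $h_1$ large, this is less than $\gamma/2$. Then $e$ is closed.

Thus every open edge $xy$ in $[z]_{3L}$ has $d_x+d_y\le k$. Replacing each vertex of an open path there by a nearest negative site gives an active $G^{k+1}$-path, possibly with repetitions. By (i), no open path starting in $T_z$ leaves $[z]_{2L}$.

Hence, if $\|x-y\|_\infty>4L$, an open path from $x$ to $y$ meets only tiles of non-blocking sites. These contain a self-avoiding $\ell^\infty$-path which starts at the tile of $x$ and has $N\ge\|x-y\|_\infty/L-1$ sites. The probability of such a path is at most $3^{dN}(1-\bar p)^N=3^{-N}$.
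\end{proof}

\section{$\Z_2$ ordering of the clean model in dimension $d=2$}
Let $n\ge1$ and give $\Z^2|_n$ positive $\Z^2$-periodic couplings $J_e$. Constants in this section and in the appendix depend only on $n$ and $(J_e)$. On a finite vertex set $V$ consider the weight
\begin{equation}\label{eq:aniso}
\exp\Big(\sum_eJ_e\cos\nabla_e\varphi+\sum_{z\in V\cap\Z^2}P(|X_z|)\Big),
\end{equation}
where $P(r)=\lambda r^2$ with $0\le\lambda\le1$, unless stated otherwise.

\begin{theorem}\label{thm:clean}
Suppose that at $\lambda=0$ the free infinite-volume correlation $\av{\cos(\varphi_0-\varphi_z)}$, $z\in\Z^2$, has a power-law lower bound. Then, with free boundary conditions,
\[
\liminf_{V\nearrow\Z^2|_n}\av{X_zX_{z'}}_{V,\lambda}\ge c\lambda^2\qquad\text{for all }z,z'\in\Z^2\text{ and }0<\lambda\le1 .
\]
\end{theorem}

\subsection{The random-cluster representation}
Write $e^{i\varphi_x}=r_x\xi_x+i\bar r_x\zeta_x$, where $r_x\in[0,1]$, $\bar r_x=\sqrt{1-r_x^2}$ and $\xi_x,\zeta_x=\pm1$. Given $r$, the fields $\xi$ and $\zeta$ are independent Ising ferromagnets with couplings $J_{xy}r_xr_y$ and $J_{xy}\bar r_x\bar r_y$. Following \cite{Chayes}, let $\omega$ be the random-cluster configuration associated with $\xi$.

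We use two boundary conditions. The law of $(r,\omega)$ is denoted by $\mu_V^{\rm f}$ for the free one, and by $\mu_V^\perp$ when $\varphi=\pi/2$ outside $V$. In the second case $r=0$ and $\zeta=1$ outside $V$. For both, only edges inside $V$ can be open, and
\begin{equation}\label{eq:ES}
\av{X_xX_y}=\mu\big[r_xr_y\mathbf 1\{x\leftrightarrow y\}\big].
\end{equation}

Let $\chi$ be the configuration with coordinates $\chi_x=t_x:=r_x^2$ at vertices and $\chi_e=\omega_e$ at edges. A set $I$ of coordinates is \textbf{admissible} if it contains both endpoints of each of its edges.

\begin{lemma}\label{lem:mono}
\begin{enumerate}[(a)]
\item The law of $\chi$ increases stochastically when a nondecreasing function is added to $P$, and when $\mu_V^\perp$ is replaced by $\mu_{V'}^\perp$ or $\mu_{V'}^{\rm f}$ with $V'\supseteq V$.
\item For admissible $I$, the conditional law given $\chi_I$ is stochastically increasing in $\chi_I$ and positively associated.
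\item For admissible $I$ and a vertex $x\in V\setminus I$, we have $\Var(t_x\mid\chi_I)\ge c$.
\end{enumerate}
\end{lemma}
\begin{proof}
The density $f$ of $r$ with respect to its a priori product law is proportional to $e^{\sum_z P(r_z)}$ times the two Ising partition functions. Thus
\begin{equation}\label{eq:f}
\frac{\partial\log f}{\partial r_x}=P'(r_x)\mathbf 1\{x\in\Z^2\}+\sum_{y\sim x}J_{xy}\Big(r_y\av{\xi_x\xi_y}_r-\frac{r_x}{\bar r_x}\,\bar r_y\av{\zeta_x\zeta_y}_r\Big).
\end{equation}
By Theorem \ref{thm:ginibre} this is nondecreasing in every $r_v$ with $v\ne x$, so $f$ is log-supermodular. By the FKG inequality for densities \cite{KR}, any change which raises \eqref{eq:f} for all $x$ raises the law of $r$. Given $r$, the law of $\omega$ increases with the couplings and with the states of any edges conditioned upon \cite{GrimmettRC}.

Both changes in (a) raise \eqref{eq:f}. For the second, condition on $r$ in $V'\setminus V$, and note that $r=0$, $\zeta=1$ outside $V$ makes the $\xi$ term smallest and the $\zeta$ term largest.

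Given $\chi_I$, the remaining $r_x$ have a density of the same form, except that in the $\xi$ model the open edges of $I$ are contracted and the closed ones deleted. Admissibility ensures that the weights of these edges do not involve the remaining $r_x$. Then \eqref{eq:f} is nondecreasing in $\chi_I$, which gives the monotonicity in (b). Now sample the remaining coordinates one at a time, as quantiles of their conditional laws, keeping the sampled set admissible. This represents $\chi$ as an increasing function of independent uniform variables, and Harris' inequality gives positive association.

For (c), changing $r_x$ changes the conditional density by a bounded factor.
\end{proof}

By (b) and the decomposition of a covariance under conditioning, every increasing $F$ satisfies
\begin{equation}\label{eq:condcov}
0\le\mu\big[\Cov(F,\chi_i\mid\chi_I)\big]\le\Cov(F,\chi_i)\qquad\text{for admissible }I.
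\end{equation}

\subsection{Comparison of influences}
Differentiating in $\lambda$ produces covariances only with $t_z$, $z\in\Z^2$. We show that these control the covariances with all the other coordinates.

\begin{lemma}\label{lem:oned}
Let $t,t'$ be i.i.d.\ with values in $[0,1]$ and variance at least $c_0>0$.
\begin{enumerate}[(a)]
\item If $H$ is bounded and nondecreasing, then $\E|H(t)-H(t')|\le\frac2{c_0}\Cov(H(t),t)$.
\item Let $v\in[0,1]$ have conditional law $\nu_t$ given $t$. Suppose that $e^{-c_0(t_1-t_2)v}\,d\nu_{t_1}/d\nu_{t_2}$ is nondecreasing in $v$ whenever $t_1>t_2$. Then every bounded increasing $\Phi(t,v)$ satisfies $\Cov(\Phi,v)\le C(c_0)\Cov(\Phi,t)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both sides are additive over nondecreasing functions. So we may take $H=\mathbf 1_S$, where $S$ is a half-line with left endpoint $t_0$ and probability $\pi\in(0,1)$. Then $\E|H(t)-H(t')|=2\pi(1-\pi)$, while
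\[
\frac{\Cov(H,t)}{\pi(1-\pi)}=\E\big[|t-t_0|\bigm|S\big]+\E\big[|t-t_0|\bigm|S^c\big]\ge\E(t-t_0)^2\ge c_0 .
\]

(b) Let $H(t)=\nu_t[\Phi(t,\cdot)]$. For $t'>t$, monotonicity of $\Phi$ and the hypothesis give
\[
H(t')\ge\nu_{t'}[\Phi(t,\cdot)]\ge\frac{\nu_t[\Phi(t,v)e^{c_0(t'-t)v}]}{\nu_t[e^{c_0(t'-t)v}]}\ge H(t)+c_0e^{-2c_0}(t'-t)\Cov(\Phi,v\mid t).
\]
The last step follows by writing the covariance of $\Phi$ and $e^{c_0(t'-t)v}$ using two independent copies of $v$. For $t'<t$ all three inequalities are reversed. Subtract $H(t)$, multiply by $t'-t$ and average, to obtain $\E\Cov(\Phi,v\mid t)\le C\Cov(\Phi,t)$. The remaining part of $\Cov(\Phi,v)$ is $\Cov(H(t),\E[v\mid t])\le\E|H(t)-H(t')|$, to which (a) applies.
\end{proof}

\begin{lemma}\label{lem:spread}
For every bounded increasing $F$ and every edge $e=xy$ in $V$,
\[
\Cov(F,t_y)+\Cov(F,\omega_e)\le C\Cov(F,t_x).
\]
\end{lemma}
\begin{proof}
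By \eqref{eq:f} and Theorem \ref{thm:ginibre},
\[
\partial_{r_y}\partial_{r_x}\log f\ge J_e\av{\xi_x\xi_y}_r\ge J_e\tanh(J_er_xr_y)\ge4c\,r_xr_y .
\]
So $fe^{-ct_xt_y}$ is log-supermodular, and this property passes to its marginal on $(t_x,t_y)$ \cite{KR}. Lemma \ref{lem:oned}(b), with $\Phi=\mu[F\mid t_x,t_y]$, gives $\Cov(F,t_y)\le C\Cov(F,t_x)$.

Next, comparing the random-cluster weights with $e$ open and closed gives
\[
\frac{\mu[\omega_e=1\mid t_x,t_y]}{\mu[\omega_e=0\mid t_x,t_y]}=\big(e^{2J_er_xr_y}-1\big)\,\frac{1+\mu[x\leftrightarrow y\mid t_x,t_y,\omega_e=0]}2 .
\]
By Lemma \ref{lem:mono}(b), this ratio divided by $r_x$ is nondecreasing in $r_x$. So its logarithm grows at rate at least $1/2$ in $t_x$. Conditionally on $t_y$, Lemma \ref{lem:oned}(b) therefore applies to $(t_x,\omega_e)$, and yields $\Cov(F,\omega_e\mid t_y)\le C\Cov(F,t_x\mid t_y)$. Averaging, and using \eqref{eq:condcov} and Lemma \ref{lem:oned}(a), we get
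\[
\Cov(F,\omega_e)\le C\Cov(F,t_x)+\Cov\big(\mu[F\mid t_y],\mu[\omega_e\mid t_y]\big)\le C\Cov(F,t_x)+C\Cov(F,t_y).\qedhere
\]
\end{proof}

\subsection{Long-range order}
\begin{proof}[Proof of Theorem \ref{thm:clean}]
By Lemma \ref{lem:mono}, the measures $\mu_V^\perp$ increase to a limit $\mu_\lambda$. It is $\Z^2$-invariant, positively associated and increasing in $\lambda$. Let $\mathcal A_N(o)$ be the event that $o$ is connected to a vertex at graph distance $N$ from it. Let $o$ range over representatives of the finitely many translation classes of vertices, and put
\[
\vartheta_N(\lambda)=\sum_o\mu_\lambda[\mathcal A_N(o)],\qquad\Sigma_N(\lambda)=\sum_{j=0}^{N-1}\vartheta_j(\lambda).
\]

\emph{Step 1: a lower bound at $\lambda=0$.} Write $2X_0X_z=\cos(\varphi_0-\varphi_z)+\cos(\varphi_0+\varphi_z)$, and take the boundary condition $\varphi=\pi/2$. By Theorem \ref{thm:ginibre} after a rotation, the mean of the first term is at least its free value. The mean of the second tends to $0$ as $V$ grows, by the Mermin--Wagner theorem \cite{Pfister}. So \eqref{eq:ES} and the hypothesis give
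\begin{equation}\label{eq:poly}
\vartheta_N(0)\ge cN^{-C}.
\end{equation}

\emph{Step 2: a differential inequality.} Let $N\ge1$, and let $V=Q|_n$ contain the ball of radius $N$ about $o$. For $1\le j\le N$, we can determine $\mathcal A_N(o)$ by exploring, inside this ball, the clusters which meet the sphere of radius $j$. We reveal the endpoints of each edge before the edge itself. A coordinate is revealed only if some vertex $v$ of the ball within distance $1$ of it is connected to that sphere. By Lemma \ref{lem:mono}(a), this has probability at most $\vartheta_{|j-\operatorname{dist}(o,v)|}(\lambda)$ for a given $v$. Averaged over $j$, each coordinate is thus revealed with probability at most $C\Sigma_N/N$.

Let $F=\mathbf 1_{\mathcal A_N(o)}$. Lemma \ref{lem:OSSS} of the appendix, and Lemma \ref{lem:spread} applied along the chains, give
\[
\Var F\le C\frac{\Sigma_N}N\sum_i\Cov(F,\chi_i)\le C\frac{\Sigma_N}N\sum_{z\in Q}\Cov(F,t_z)=C\frac{\Sigma_N}N\,\frac d{d\lambda}\mu^\perp_V[F].
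\]
All edges at $o$ are closed with probability at least $c$, so $\Var F\ge c\mu_V^\perp[F]$. We integrate the resulting inequality in two ways, once after dividing by $\mu_V^\perp[F]$. Letting $V$ grow and summing over $o$ gives
\begin{equation}\label{eq:two}
\vartheta_N(0)\le C\exp\Big(-\frac{c\lambda N}{\Sigma_N(\lambda)}\Big),\qquad
\frac{\vartheta_N(\lambda)}N\ge c\int_0^\lambda\frac{\vartheta_N(l)}{\Sigma_N(l)}\,dl .
\end{equation}

\emph{Step 3: percolation.} By \eqref{eq:poly} and the first inequality in \eqref{eq:two}, $\log\Sigma_N(l)/\log N\to1$ for every $l>0$. Following \cite{DRT}, we sum the second inequality using $\vartheta_j/\Sigma_j\ge\log(\Sigma_{j+1}/\Sigma_j)$:
\[
\frac1{\log N}\sum_{j=1}^{N-1}\frac{\vartheta_j(\lambda)}j\ge c\int_0^\lambda\frac{\log(\Sigma_N(l)/\Sigma_1)}{\log N}\,dl .
\]
The left side tends to $\lim_j\vartheta_j(\lambda)$, so Fatou's lemma gives $\lim_j\vartheta_j(\lambda)\ge c\lambda$. Thus $\mu_\lambda[o\leftrightarrow\infty]\ge c\lambda$ for some $o$. By positive association along a path of bounded length, $\mu_\lambda[r_z\mathbf 1\{z\leftrightarrow\infty\}]\ge c\lambda$ for every $z\in\Z^2$.

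\emph{Step 4: two-point function.} Given $r$ and the other edges, $e=xy$ is open with probability between $\tanh(J_er_xr_y)$ and $1-e^{-2J_e}$. These bounds pass to $\mu_\lambda$, under which $r>0$ a.s. So $\omega$ has finite energy, and there is at most one infinite cluster \cite{BK}. Positive association gives $\mu_\lambda[r_zr_{z'}\mathbf 1\{z\leftrightarrow z'\}]\ge c\lambda^2$. The event $\{z\leftrightarrow z'\}$ is an increasing union of local increasing events, and $\mu_V^{\rm f}$ dominates $\mu_V^\perp$. The theorem now follows from \eqref{eq:ES}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2d}]
Part (a) is Theorem \ref{thm:clean} with $n=1$ and $J_e=\beta$. Its hypothesis holds for all $\beta\ge\beta_{\rm BKT}$ by \cite[Theorem 1]{vEL}.

For (b), note that $-\beta\sH^{\rm s}$ is ferromagnetic. It contains the term $2\beta\cos\nabla_e\theta$ for each edge between equal signs, and $(\beta/h)\cos^2\nabla_e\theta$ for each edge between opposite signs. We use the construction of Section \ref{sec:lower} with $k=0$ and $\theta'=\theta$, and call $z$ optimal if it satisfies (G1) and (G2). In \eqref{eq:W} we replace $\kappa s_zX_z$ by $\lambda X_z^2$, where $\lambda=\min(1,\beta/2h)$. The anchor edges supply the terms $2\lambda X_z^2$. For $\beta\ge\beta_0$, the proofs of Lemma \ref{lem:wells} and Proposition \ref{prop:compare} then apply to the observable $X_zX_{z'}$, whose mean under $\av\cdot_Q^\eta$ vanishes unless $\eta_z=\eta_{z'}=1$.

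When $x=x_z$ and $y=x_{z'}$ are anchors, $h^2\tau_x\tau_y-\cos\varphi_z\cos\varphi_{z'}$ is ferromagnetic, and in all cases $\av{\tau_x\tau_y}^{\rm s}\ge0$. Conditioning on $\mathcal E$ as before gives $\E\av{\tau_x\tau_y}^{\rm s}\ge\pi_0^2h^{-2}\av{X_zX_{z'}}_{Q|_n,\lambda}$. Let $Q\nearrow\Z^2$ and apply Theorems \ref{thm:DG} and \ref{thm:clean}.
\end{proof}

\appendix
\section{The Decision-Tree Inequality}
The inequality of \cite{DRT} concerns monotonic measures on $\{0,1\}^E$. Our measure has continuous coordinates, and we have monotonicity only for admissible conditionings. We therefore give the proof, which follows \cite{DRT}; compare also \cite{PV}.

\begin{lemma}\label{lem:OSSS}
Let $\mu=\mu_V^\perp$, and let $F$ be the indicator of an increasing event. Suppose that an algorithm determines $F$ by revealing coordinates of $\chi$ one at a time, in such a way that the revealed set is always admissible. If it reveals coordinate $i$ with probability $\delta_i$, then
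\[
\Var F\le C\sum_i\delta_i\Cov(F,\chi_i).
\]
\end{lemma}
\begin{proof}
Let $N$ be the number of coordinates, and let $U_1,\dots,U_N,U'_1,\dots,U'_N$ be independent uniform variables. Generate $\chi$ by running the algorithm: at step $j$ it selects a coordinate $i_j$, which we set to the $U_j$-quantile of its conditional law. Let $\sigma$ be the number of steps taken. After step $\sigma$, continue in an admissible order until all coordinates are set. Put $I_j=\{i_1,\dots,i_j\}$. Both $i_j$ and the event $\{j\le\sigma\}$ are determined by $U_1,\dots,U_{j-1}$.

For $0\le m\le N$, generate $\chi^m$ in the same order $(i_j)$, using $U_j$ if $m<j\le\sigma$ and $U_j'$ otherwise. Then $F(\chi^0)=F(\chi)$, while $\chi^N$ has law $\mu$ and is independent of $U$. Moreover $\chi^m=\chi^{m-1}$ if $m>\sigma$. Hence
\begin{equation}\label{eq:hybrid}
2\Var F\le\sum_{m=1}^N\E\big[\,|F(\chi^m)-F(\chi^{m-1})|\,\mathbf 1\{m\le\sigma\}\big].
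\end{equation}

Let $\mathcal F_j$ be generated by $(U_l,U'_l)_{l\le j}$. The variable used at step $j$ for $\chi^m$ is uniform and independent of $\mathcal F_{j-1}$. So $j\mapsto\mu[F\mid\chi^m_{I_j}]$ is a martingale, and it ends at $F(\chi^m)$. By Lemma \ref{lem:mono}(b), the configurations $\chi^m$ and $\chi^{m-1}$ are ordered, in a direction determined by the sign of $U'_m-U_m$. Therefore
\[
\E\big[\,|F(\chi^m)-F(\chi^{m-1})|\bigm|\mathcal F_m\big]=\big|\mu[F\mid\chi^m_{I_m}]-\mu[F\mid\chi^{m-1}_{I_m}]\big| .
\]

Condition on $U_1,\dots,U_{m-1}$, with $m\le\sigma$, and write $I=I_{m-1}$ and $i=i_m$. The two configurations agree on $I$, and their common value there has the $\mu$-law of $\chi_I$. Given this value, their coordinates at $i$ are independent samples from $\mu[\,\cdot\mid\chi_I]$. So the mean of the last display is at most $C\mu[\Cov(F,\chi_i\mid\chi_I)]$. For an edge this is an identity with $C=2$, and for a vertex it follows from Lemmas \ref{lem:mono}(c) and \ref{lem:oned}(a). By \eqref{eq:condcov} the bound is at most $C\Cov(F,\chi_i)$. Insert this into \eqref{eq:hybrid} and use $\sum_m\P[i_m=i,\ m\le\sigma]=\delta_i$.
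\end{proof}

\end{document}
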